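\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem*{theo*}{Theorem}
\numberwithin{equation}{subsection}

\def\C{{\mathbf C}}\def\Q{{\mathbf Q}}\def\R{{\mathbf R}}\def\Z{{\mathbf Z}}
\def\gm{\mathbf{G}_{\mathrm m}}
\def\LL{{\mathscr L}}\def\MM{{\mathscr M}}\def\NN{{\mathscr N}}
\def\ee{{\mathbf e}}\def\xx{{\mathbf x}}
\def\norm#1{\|#1\|}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ess}{ess}
\let\eps\varepsilon \let\phi\varphi \let\leq\leqslant \let\geq\geqslant

\title[Small points on isotrivial semi-abelian varieties]
{Small points on isotrivial semi-abelian varieties: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

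\begin{abstract}
Chambert-Loir proved the equidistribution of strict sequences of small
points, and the Bogomolov conjecture, for almost split semi-abelian
varieties. We give a short proof. The product formula, applied to one
determinant of theta functions, settles the case of generic sequences. An
identity for Weyl sums then carries the result over to strict sequences. We
assume no earlier equidistribution theorem for small points and no case of
the Bogomolov conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give an elementary proof of the main theorem
of Chambert-Loir's paper~\cite{CL}.

Let $k\subset\C$ be a number field and $\bar k$ its algebraic closure
in~$\C$. Let $G$ be an extension, over~$k$, of an abelian variety~$A$ by a
torus~$T$. It is \emph{isotrivial}, or almost split, if it is isogenous to
$A\times T$ over~$\bar k$. Let $\hat h$ be any of the normalized heights
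of~\cite{CL}; their definition is recalled in~\ref{ss:height}. A sequence
$(x_n)$ in $G(\bar k)$ is \emph{small} if $\hat h(x_n)\to0$. It is
\emph{strict} (resp.\ \emph{generic}) if each proper algebraic subgroup
(resp.\ proper closed subset) of $G_{\bar k}$ contains $x_n$ for only
finitely many~$n$. A \emph{torsion subvariety} is a coset $\xi+H$, with $\xi$
a torsion point and $H$ a connected algebraic subgroup of~$G_{\bar k}$.

\begin{theo*}[Chambert-Loir]
Assume that $G$ is isotrivial.

\smallskip\noindent{\normalfont\bfseries a) Equidistribution.}
If $(x_n)$ is small and strict, the uniform probability measures on the
orbits $\Gal(\bar k/k)\,x_n$ converge vaguely to the Haar probability measure
of the maximal compact subgroup of $G(\C)$.

\smallskip\noindent{\normalfont\bfseries b) Heights of subvarieties.}
Every irreducible closed subvariety $X$ of $G_{\bar k}$ satisfies
$\hat h(X)\geq0$, with equality exactly when $X$ is a torsion subvariety.

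\smallskip\noindent{\normalfont\bfseries c) The Bogomolov conjecture.}
A closed subvariety $X$ of $G_{\bar k}$ has only finitely many maximal
torsion subvarieties. On the points of $X(\bar k)$ outside their union,
$\hat h$ has a positive lower bound.
\end{theo*}

For $A=0$, parts b) and c) are due to Zhang~\cite{Zh95a} and part a) to
Bilu~\cite{Bi}.

For $T=1$, Szpiro, Ullmo and Zhang~\cite{SUZ} derived the equidistribution of
generic small sequences from the arithmetic Hilbert--Samuel theorem.
Ullmo~\cite{Ul} and Zhang~\cite{Zh98} then applied equidistribution twice, on
a power of~$X$ and on its image under a sum or difference map, and obtained
the theorem by comparing the two limit measures.

Chambert-Loir's proof takes these abelian results as input, and treats the
toric factor with Bedford--Taylor products of currents. The generic case now
follows from Yuan's arithmetic bigness theorem~\cite{Yu}. For arbitrary
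semi-abelian varieties, c) was proved by David and Philippon~\cite{DP}.
K\"uhne~\cite{Ku} proved both a) and c) in that generality, again through
arithmetic intersection theory and a comparison of measures on subvarieties.
Recent proofs of Bogomolov statements over more general
fields~\cite{LY,Hu,LLY} also rest on arithmetic intersection theory.

Our proof of a) and c) uses no intersection theory, no currents and no
canonical measures on subvarieties. We reduce to $G=A\times\gm^r$, fix a
nontrivial character~$\chi$ of the maximal compact subgroup, and study the
mean $S(x)$ of~$\chi$ over the conjugates of~$x$. There are two steps.
\begin{itemize}
\item Small points with $|S(x)|\geq\delta$ are not Zariski dense. Indeed, a
determinant of theta functions and monomials, evaluated at such points, would
be too small for the product formula.
\item The product $S(x)S(y)$ is the mean of $S(y+x')$ over the conjugates
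$x'$ of~$x$. So if two subvarieties carry a dense set of such points, their
sum does too, up to conjugation and a change of~$\delta$. By the first step
these sums never fill~$G$, and this confines the points to proper subgroups.
\end{itemize}
The second step replaces the argument of Ullmo and Zhang. It comes from the
remark that a probability measure on a compact abelian group is the Haar
measure as soon as one of its convolution powers is. Part b) concerns an
arithmetic intersection number. As in~\cite{CL}, it is converted into a
statement about points by Zhang's inequality (Theorem~\ref{theo:zhang}),
which we use nowhere else.

Several ideas are borrowed. The use of a determinant extends Bilu's use of
the discriminant, and Lemma~\ref{lemm:vdm} is a form of the classical energy
estimate behind his theorem. Lemma~\ref{lemm:basis} is a weak version of a
construction of Baker~\cite{Ba} and Looper~\cite{Lo}, who use it to bound
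such determinants. Proposition~\ref{prop:det} is an explicit instance of the
equidistribution of almost Fekete configurations~\cite{BBW}; localized
sections are used for Fekete points in~\cite{LO}. Sums of subvarieties occur
in~\cite{Ul,XY,LLY}. Lemma~\ref{lemm:small} is known (see~\cite{Po}), and the
passage from a) to b) and c) is the usual one~\cite{SUZ,Bi,CL}. To our
knowledge, the second step and the direct theta function estimate in the
first are new.

Section~\ref{sect:prelim} recalls the heights and reduces a) to a product.
Section~\ref{sect:ab} gives two bases for the sections of a line bundle
on~$A$, one analytic and one arithmetic. The first step is carried out in
\S\,\ref{sect:generic}. The second step and the end of the proof are in
\S\,\ref{sect:proof}. A reader who grants Yuan's theorem, which implies
Theorem~\ref{theo:generic}, needs only \S\,\ref{sect:prelim}, the statement
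of that theorem, and \S\,\ref{sect:proof}.

\section{Preliminaries on normalized heights}\label{sect:prelim}

\subsection{Conventions}
Points, subvarieties, subgroups and homomorphisms are taken over~$\bar k$
unless stated otherwise, and ``dense'' means Zariski dense. Heights are
absolute. We write $\Gamma=\Gal(\bar k/k)$, with Haar probability
measure~$d\sigma$. The uniform probability measure on the orbit of~$x$ is the
image of $d\sigma$ under $\sigma\mapsto\sigma x$.

In a semi-abelian variety the torsion points are dense, and the components of
an algebraic subgroup are torsion subvarieties. Up to isogeny, an isotrivial
one is a product of simple abelian varieties and copies of~$\gm$. Hence its
connected subgroups and its quotients are isotrivial. For the same reason, if
a homomorphism $\phi$ between isotrivial varieties has finite kernel, then
$\phi'\circ\phi=[m]$ for some homomorphism~$\phi'$ and some $m\geq1$.

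\subsection{Normalized heights}\label{ss:height}
An adelic metric on a line bundle~$\NN$ over a projective $k$-variety is a
family of bounded, continuous, Galois-invariant $v$-adic metrics, almost all
induced by one integral model. Let $f$ be a surjective endomorphism, and
suppose given an isomorphism $f^*\NN\simeq\NN^q$ with $q\geq2$. Then exactly
one adelic metric, called \emph{canonical}, makes it an isometry. It is the
limit of $((f^j)^*\norm\cdot)^{1/q^j}$, for any initial adelic metric
(\cite[Th.~2.2]{Zh95b}, \cite[\S\,9.5]{BG}).

Choose a smooth projective equivariant compactification~$P$ of~$T$, an ample
invariant divisor~$D$ on~$P$, and an ample symmetric line bundle~$\MM$
on~$A$. Then $\overline G=G\times^TP$ is a compactification of~$G$ with a
projection $\pi\colon\overline G\to A$, and $D$ induces a relatively ample
line bundle~$\LL$ on it. For $n\geq1$ the map $[n]$ extends to~$\overline G$,
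and $[n]^*\LL\simeq\LL^n$, $[n]^*\MM\simeq\MM^{n^2}$. Give $\LL$ and $\MM$
their canonical metrics. The \emph{normalized height} $\hat h$ is the height
attached to $\LL\otimes\pi^*\MM$. For a subvariety of~$G$ it means the height
of the closure in~$\overline G$.

Suppose $G$ isotrivial. For some $m\geq1$, the $m$-th power of every
character~$\lambda$ of~$T$ extends to a character of~$G$. The divisor of this
extension on~$\overline G$ is induced by $m\operatorname{div}\lambda$. Since
$D$ is ample, the effective divisors of the form
$D+\operatorname{div}\lambda$ have no common point. So $\LL^m$ is globally
generated, and $\LL\otimes\pi^*\MM$ is ample. We may therefore start the
limit process, for~$\LL$ as for~$\MM$, from a root of a pulled-back
Fubini--Study metric. This shows that both canonical metrics are
semipositive, and that both terms of $\hat h=h_\LL+h_\MM\circ\pi$ are
nonnegative on all of~$\overline G(\bar k)$. In particular
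\begin{equation}\label{eq:homog}
 n\,\hat h(x)\leq\hat h(nx)\leq n^2\,\hat h(x)\qquad(n\geq1).
\end{equation}
By Northcott's theorem, a point of~$G$ has height zero if and only if it is
torsion.

\begin{lemm}\label{lemm:small}
Let $\phi\colon G\to G'$ be a homomorphism of isotrivial semi-abelian
varieties with normalized heights $\hat h$ and~$\hat h'$. If $(x_n)$ is
small, so is $(\phi(x_n))$. The converse holds if $\ker\phi$ is finite.
\end{lemm}
\begin{proof}
Both heights are Weil heights for ample bundles, and $\phi$ is given by
polynomials on each of finitely many open sets covering~$G$. So
$\hat h'\circ\phi\leq C(\hat h+1)$ for some~$C$. At the point~$mx_n$, this
and~\eqref{eq:homog} give
$m\,\hat h'(\phi(x_n))\leq C(m^2\hat h(x_n)+1)$. Hence
$\limsup\hat h'(\phi(x_n))\leq C/m$ for every $m\geq1$. For the converse,
apply this to a homomorphism $\phi'$ with $\phi'\circ\phi=[m]$, and
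use~\eqref{eq:homog}.
\end{proof}

Taking for $\phi$ the identity, and then a map~$[m]$, we see that smallness
does not depend on~$\hat h$ and is preserved under translation by a torsion
point.

\subsection{Reduction to a product}\label{ss:reduction}
To prove a) we may replace $k$ by a finite extension~$k'$. Indeed, the orbit
measure of~$x_n$ over~$k$ is the mean of the orbit measures over~$k'$ of the
points $\gamma x_n$, where $\gamma$ runs through representatives of
$\Gal(\bar k/k')\backslash\Gamma$. Each sequence $(\gamma x_n)$ is small and
strict.

We may also replace $G$ by~$G'$ if there is a $k$-isogeny $G'\to G$. Any lift
of $(x_n)$ is strict, and is small by Lemma~\ref{lemm:small}. The isogeny
maps orbit measures to orbit measures, and one Haar measure to the other.

Every abelian variety over $\bar k$ is isogenous to a principally polarized
one. \emph{Until a) is proved, we therefore assume that $G=A\times\gm^r$,
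that $A$ is principally polarized of dimension~$g$, and that the $4^g$
symmetric line bundles inducing the polarization are defined over~$k$.} These
bundles have the same N\'eron--Tate height~$h_A$. With $h$ the Weil height,
we take
\[ \hat h(z,w_1,\dots,w_r)=h_A(z)+h(w_1)+\dots+h(w_r), \]
so that $\hat h(x+y)\leq2\hat h(x)+2\hat h(y)$. The maximal compact subgroup
of $G(\C)$ is $K=A(\C)\times(S^1)^r$, and $G(\C)=K\times\R_{>0}^r$. Finally,
keeping a single place of~$k$ in $h(t)+h(1/t)=2h(t)$ gives
\begin{equation}\label{eq:radial}
 \int_\Gamma\bigl|\log|\sigma t|\bigr|\,d\sigma\leq2[k:\Q]\,h(t)
 \qquad(t\in\bar k^\times).
\end{equation}

\section{Two bases of sections on an abelian variety}\label{sect:ab}

\subsection{Theta functions}\label{ss:theta}
Put $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$, and fix a character~$\psi$ of the
compact group~$A(\C)$. The Riemann form~$E$ is unimodular, so
$\psi=\ee(E(\lambda,\cdot))$ for some period~$\lambda$. This period is a
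multiple of the first vector of some symplectic basis. Using that basis, we
write $A(\C)=\C^g/(\Z^g+\tau\Z^g)$, with $\tau$ in the Siegel half-space and
\[ \psi(p+\tau q)=\ee(l\cdot q)\qquad(p,q\in\R^g) \]
for some $l\in\Z^g$. Let $Q(q)=\pi\,q\cdot(\operatorname{Im}\tau)q$, a
positive definite form.

From now on $\MM$ is the symmetric bundle of Riemann's theta function
for~$\tau$. The sections of $\MM^N$ over~$\C$ are the theta functions of
level~$N$. They have the classical basis \cite[Ch.~II, \S\,1]{Mu}
\[ \theta_a(z)=\sum_{b\in a}\ee\bigl(\tfrac N2\,b\cdot\tau b-N\,b\cdot z\bigr),
\]
indexed by the $N^g$ cosets $a\in N^{-1}\Z^g/\Z^g$. The metric
$\norm f(p+\tau q)=|f(p+\tau q)|\,e^{-NQ(q)}$ is compatible with
$f(z)\mapsto f(2z)$. It is therefore the canonical metric, up to a constant
which we absorb in the identification of~$\MM$. Put $\zeta_a=\ee(l\cdot a)$.

\begin{lemm}\label{lemm:theta}
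There are constants $c_0,C_0,C_1>0$, independent of $N$ and~$a$, such that
\[ \norm{\theta_a}(z)\leq C_0\exp\bigl(-c_0N\,|\psi(z)-\zeta_a|^2\bigr) \]
for all~$z$, and such that the $\theta_a$ are orthogonal for the Haar
probability measure of $A(\C)$, with $\int\norm{\theta_a}^2=C_1N^{-g/2}$.
\end{lemm}
\begin{proof}
At $z=p+\tau q$, the term of index~$b$, multiplied by $e^{-NQ(q)}$, has
modulus $e^{-NQ(q-b)}$. Since $|\psi(z)-\zeta_a|\leq2\pi|l|\,|q-b|$ for
$b\in a$, there is $c_0>0$ with $Q(q-b)\geq2c_0|\psi(z)-\zeta_a|^2$. Hence
\[ \norm{\theta_a}(z)\leq e^{-c_0N|\psi(z)-\zeta_a|^2}
   \sum_{b\in a}e^{-Q(q-b)/2}. \]
The last sum runs over a translate of~$\Z^g$, so it is uniformly bounded.

As Fourier series in~$p$, the $\theta_a$ have disjoint sets of frequencies,
so they are orthogonal. Parseval's formula gives
$\int\norm{\theta_a}^2=\int_{\R^g}e^{-2NQ(q)}\,dq=C_1N^{-g/2}$.
\end{proof}

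\subsection{Sections of small height}
For each place~$v$ of~$k$, put $\kappa_v=[k_v:\Q_v]/[k:\Q]$ and fix an
embedding $\bar k\subset\overline{k_v}$. Let $v_0$ be the place given by
$\bar k\subset\C$. For a nonzero section~$s$ of~$\MM^N$ defined over~$k$, set
\[ \hgt(s)=\sum_v\kappa_v\log\sup\norm s_v, \]
the supremum being over $A(\overline{k_v})$. Almost all terms vanish. We have
$\hgt(ss')\leq\hgt(s)+\hgt(s')$. Since the metrics are canonical, we also
have $\hgt([2]^*s)=\hgt(s)$.

\begin{lemm}\label{lemm:basis}
Let $\eps>0$. For all large~$N$, the $k$-vector space $H^0(A,\MM^N)$ has a
basis of sections~$s$ with $\hgt(s)\leq\eps N$.
\end{lemm}
\begin{proof}
Fix a basis of $H^0(A,\MM^2)$, and let $C>0$ bound the heights of its
elements. Their pull-backs by $[2^j]$ are sections $f_i$ of~$\MM^m$, where
$m=2\cdot4^j$. They have no common zero, and $\hgt(f_i)\leq C$. Choose $j$ so
that $C/m<\eps$. Serre's vanishing theorem, applied to the kernel of the
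surjection $(f_i)\colon\bigoplus\MM^{-m}\to\mathscr O_A$, gives
\[ H^0(A,\MM^N)=\sum_if_i\,H^0(A,\MM^{N-m}) \]
for all large~$N$. By induction, $H^0(A,\MM^N)$ is spanned by products of at
most $N/m$ factors~$f_i$ and one section from a fixed finite set. These
products have height at most $CN/m+C'$, with $C'$ independent of~$N$.
\end{proof}

\section{A generic equidistribution theorem}\label{sect:generic}

Fix a nontrivial character~$\chi$ of~$K$, and extend it to $G(\C)$ trivially
on~$\R_{>0}^r$. For $x=(z,w)$ we then have
\[ \chi(x)=\psi(z)\,t/|t|, \]
where $\psi$ is a character of $A(\C)$ and $t=w_1^{m_1}\cdots w_r^{m_r}$ with
$m_j\in\Z$. We apply \S\,\ref{sect:ab} to this~$\psi$. Define
\[ S(x)=\int_\Gamma\chi(\sigma x)\,d\sigma,\qquad
 \Sigma(\delta,\eps)=\{x\in G(\bar k): |S(x)|\geq\delta,\ \hat h(x)\leq\eps\}.
\]

\begin{theo}\label{theo:generic}
For every $\delta>0$ there is $\eps>0$ such that $\Sigma(\delta,\eps)$ is not
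dense in~$G$.
\end{theo}

In this section, implied constants may depend on $k$, $G$ and~$\chi$, but
never on $N$, $\delta$, $\eps$ or the points considered. We begin with a
bound for Vandermonde determinants.

\begin{lemm}\label{lemm:vdm}
Let $N\geq2$ and $t_1,\dots,t_N\in\C$. Put $u_i=t_i/\max(1,|t_i|)^2$. Then
\[ \sum_{i<j}\log\frac{|t_i-t_j|}{\max(1,|t_i|)\max(1,|t_j|)}
 \leq-\frac14\Bigl|\sum_iu_i\Bigr|^2+\frac N2(1+\log N). \]
\end{lemm}
\begin{proof}
The fraction equals $|u_i-u_j|$ if $t_i$ and~$t_j$ are on the same side of
the unit circle, and $|1-u_i\bar u_j|$ otherwise. As $|u_i|,|u_j|\leq1$, it
is at most $|1-u_i\bar u_j|$ in both cases. Let $\rho=1-1/N$. A point of the
closed unit disc is closer to~$1$ than to~$1/\rho$, so the fraction is at
most $\rho^{-1}|1-\rho u_i\bar u_j|$. Now $N(N-1)\log\rho^{-1}\leq N$ and
$1-\rho|u_i|^2\geq1/N$. Hence twice the left-hand side is at most
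\[ N+N\log N+\sum_{i,j}\log|1-\rho u_i\bar u_j|
 =N+N\log N-\sum_{m\geq1}\frac{\rho^m}m\Bigl|\sum_iu_i^m\Bigr|^2 . \]
Keep the term $m=1$ and use $\rho\geq1/2$.
\end{proof}

\subsection{The determinant}
Let $N>\max(1,|l|)$ be an integer. Put $J=N$ if the monomial~$t$ is
nonconstant, and $J=1$ if it is the constant~$1$. Put $d=JN^g$, and note that
$\log d!=O(d\log N)$. Given $\xx=(x_1,\dots,x_d)\in G^d$, write $z_i$ and
$t_i$ for the values of $z$ and~$t$ at~$x_i$. For a basis $(s_a)$ of
$H^0(A,\MM^N)$, set
\[ \Delta(\xx)=\det\bigl(s_a(z_i)\,t_i^{\,j}\bigr)
   \in\MM^N_{z_1}\otimes\dots\otimes\MM^N_{z_d}. \]
The rows are indexed by the pairs $(a,j)$ with $0\leq j<J$, and the columns
by~$i$. Let $\norm\Delta_v(\xx)$ be the canonical $v$-adic norm of this
element, divided by $\prod_i\max(1,|t_i|_v)^{J-1}$. We omit the index when
$v=v_0$. For $\xx\in G(\C)^d$, put
\[ u_i=\frac{t_i}{\max(1,|t_i|)^2},\qquad
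   F(\xx)=\frac1d\sum_i\psi(z_i)\,u_i . \]

\begin{prop}\label{prop:det}
The determinant $\Delta$ is not identically zero. There is $c>0$, independent
of~$N$ and of the basis, such that for all $\xx\in G(\C)^d$,
\[ \log\norm\Delta(\xx)\leq\log\sup\norm\Delta-cNd\,|F(\xx)|^2+O(d\log N). \]
\end{prop}
\begin{proof}
A change of basis over~$\C$ multiplies $\Delta$ by a nonzero constant, so we
may take $s_a=\theta_a$. The $d$ sections $\theta_at^j$ are orthogonal
on~$K$. Expanding the determinant and using Lemma~\ref{lemm:theta}, we get
$\int_{K^d}\norm\Delta^2=d!\,(C_1N^{-g/2})^d$. So $\Delta\neq0$ and
$\log\sup\norm\Delta\geq-O(d\log N)$.

Now group the rows according to~$a$. Laplace's expansion reads
\[ \Delta(\xx)=\sum_{(I_a)}\pm\prod_a\Bigl(\,\prod_{i\in I_a}\theta_a(z_i)
   \prod_{\substack{i,i'\in I_a\\ i<i'}}(t_{i'}-t_i)\Bigr), \]
where $(I_a)$ runs over the partitions of $\{1,\dots,d\}$ into sets of
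size~$J$ indexed by~$a$. There are at most $d!$ terms. So it suffices to show
that the norm~$W$ of each term, normalized like $\norm\Delta$, satisfies
\begin{equation}\label{eq:term}
 \log W\leq-cNd\,|F(\xx)|^2+O(d\log N).
\end{equation}
Fix a partition. Put $R=\sum_a\sum_{i\in I_a}|\psi(z_i)-\zeta_a|^2$ and
$U_a=\sum_{i\in I_a}u_i$. Then
\[ d\,F(\xx)=\sum_a\sum_{i\in I_a}(\psi(z_i)-\zeta_a)\,u_i+\sum_a\zeta_aU_a . \]
By Cauchy--Schwarz, the first sum has squared modulus at most~$dR$.

Suppose $J=1$. Then every $U_a$ equals~$1$, and $0<|l|<N$ because
$\chi\neq1$. The second sum is thus $\sum_a\ee(l\cdot a)=0$, and
$d\,|F(\xx)|^2\leq R$. Lemma~\ref{lemm:theta} gives $\log W\leq-c_0NR+O(d)$,
whence~\eqref{eq:term}.

Suppose $J=N$. The second sum has squared modulus at most
$(d/N)\sum_a|U_a|^2$, so
\[ Nd\,|F(\xx)|^2\leq2NR+2\sum_a|U_a|^2 . \]
Lemmas~\ref{lemm:theta} and~\ref{lemm:vdm} give
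$\log W\leq-c_0NR-\frac14\sum_a|U_a|^2+O(d\log N)$, whence~\eqref{eq:term}
with $c=\min(c_0/2,1/8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:generic}]
Suppose that $\Sigma(\delta,\eps)$ is dense, with $0<\eps\leq1$. We show that
$\delta=O(\sqrt\eps)$. Take $N>\max(1,|l|)$ so large that $\log N\leq\eps N$
and that Lemma~\ref{lemm:basis} applies. Form $\Delta$ with the basis given
by that lemma.

Each $x\in\Sigma(\delta,\eps)$ satisfies
$\operatorname{Re}(\omega S(x))\geq\delta/2$ for some fourth root of
unity~$\omega$. For at least one~$\omega$ these points are dense. Since
$\Delta\neq0$, we can choose $x_1,\dots,x_d$ among them with
$\Delta(\xx)\neq0$. Then $|\frac1d\sum_iS(x_i)|\geq\delta/2$.

As $\Delta$ is defined over~$k$, the product formula gives
\[ \sum_v\kappa_v\int_\Gamma\log\norm\Delta_v(\sigma\xx)\,d\sigma
 =-\sum_i\bigl(Nh_A(z_i)+(J-1)h(t_i)\bigr)\geq-O(\eps Nd). \]
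On the other hand $\norm\Delta_v\leq B_v$ everywhere, where $B_v$ is
$\prod_a(\sup\norm{s_a}_v)^J$, multiplied by $d!$ if $v$ is archimedean. By
the choice of the basis and of~$N$,
\[ \sum_v\kappa_v\log B_v\leq\eps Nd+\log d!=O(\eps Nd). \]
Use the bound $B_v$ at each $v\neq v_0$. At~$v_0$ use
Proposition~\ref{prop:det}, together with $\sup\norm\Delta\leq B_{v_0}$.
After division by~$Nd$ we obtain
\[ \int_\Gamma|F(\sigma\xx)|^2\,d\sigma=O(\eps). \]
Finally, at any complex point,
$|\chi(x_i)-\psi(z_i)u_i|=1-|u_i|\leq\bigl|\log|t_i|\bigr|$.
By~\eqref{eq:radial} and Cauchy--Schwarz,
\[ \frac\delta2\leq\Bigl|\frac1d\sum_iS(x_i)\Bigr|
 \leq\int_\Gamma|F(\sigma\xx)|\,d\sigma+O(\eps)=O(\sqrt\eps).\qedhere \]
\end{proof}

\section{Proof of the equidistribution and Bogomolov statements}
\label{sect:proof}

\subsection{Adding small points}
We keep the character~$\chi$. Since $\chi$ is multiplicative and the group
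law is defined over~$k$, all $x,y\in G(\bar k)$ satisfy
\begin{equation}\label{eq:key}
 \int_\Gamma S(y+\sigma x)\,d\sigma
 =\int_\Gamma\!\int_\Gamma\chi(\gamma y)\,\chi(\gamma\sigma x)\,d\sigma\,d\gamma
 =S(y)\,S(x).
\end{equation}
Fix $\delta>0$. The Zariski closure of $\Sigma(\delta,\eps)$ shrinks
with~$\eps$, so it equals a fixed closed set~$Z_\delta$ for all small~$\eps$.
For every $\eps>0$, the set $\Sigma(\delta,\eps)$ meets each irreducible
component of~$Z_\delta$ in a dense subset. Theorem~\ref{theo:generic} says
that $Z_\delta\neq G$.

\begin{lemm}\label{lemm:sum}
Let $X$ and $Y$ be irreducible components of $Z_\delta$ and $Z_{\delta'}$
respectively. Then $Y+\sigma X\subset Z_{\delta\delta'}$ for some
$\sigma\in\Gamma$.
\end{lemm}
\begin{proof}
Write $Z=Z_{\delta\delta'}$, and choose $\eps>0$ with
$\Sigma(\delta\delta',4\eps)\subset Z$. Fix $y\in Y\cap\Sigma(\delta',\eps)$.
For each $x\in X\cap\Sigma(\delta,\eps)$, the identity~\eqref{eq:key}
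provides a~$\sigma$ with $|S(y+\sigma x)|\geq\delta\delta'$. As
$\hat h(y+\sigma x)\leq4\eps$, we get $\sigma x\in Z-y$. Thus the finitely
many conjugates of the closed set $Z-y$ cover a dense subset of~$X$, and one
of them contains~$X$. In other words, $y+\sigma X\subset Z$ for
some~$\sigma$.

The sets $\{y\in G: y+\sigma X\subset Z\}$ are closed, and they are finite in
number because $X$ has finitely many conjugates. We have just seen that they
cover a dense subset of~$Y$. So one of them contains~$Y$.
\end{proof}

\begin{prop}\label{prop:subgroup}
Every irreducible component $X$ of~$Z_\delta$ lies in a proper algebraic
subgroup of~$G$.
\end{prop}
\begin{proof}
Among the components of all the sets $Z_{\delta'}$, $\delta'>0$, choose
one,~$Y$, of largest dimension. By Theorem~\ref{theo:generic}, $Y\neq G$.
Take $\sigma$ as in Lemma~\ref{lemm:sum}. The closure of $Y+\sigma X$ is
irreducible and has dimension at most $\dim Y$. It therefore equals $Y+x$ for
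every $x\in\sigma X$. Hence $X$ lies in a single coset of the stabilizer~$H$
of~$\sigma^{-1}Y$, and $H\neq G$.

The variety $X$ contains a small sequence. Its image in $G/H$ is constant,
and is small by Lemma~\ref{lemm:small}. So the image of~$X$ is a torsion
point, of order~$m$ say, and $X\subset[m]^{-1}H\neq G$.
\end{proof}

\begin{proof}[Proof of a)]
Let $(x_n)$ be small and strict, with orbit measures~$\mu_n$. If
$|S(x_n)|\geq\delta$ for infinitely many~$n$, then some component
of~$Z_\delta$ contains a subsequence, contrary to
Proposition~\ref{prop:subgroup}. So $\int\chi\,d\mu_n\to0$ for every
nontrivial character~$\chi$ of~$K$. By Weyl's criterion, the projections of
the~$\mu_n$ to~$K$ converge to its Haar measure. By~\eqref{eq:radial},
applied to each coordinate~$w_j$, their projections to~$\R_{>0}^r$ converge
to the Dirac mass at~$1$. Since $G(\C)=K\times\R_{>0}^r$, this proves a).
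\end{proof}

We now return to an arbitrary isotrivial~$G$ with an arbitrary normalized
height. For an irreducible variety~$X$ with a height function, let $\ess(X)$
be the infimum of the real numbers~$\eps$ for which the points of height at
most~$\eps$ are dense in~$X$.

\begin{prop}\label{prop:ess}
An irreducible closed subvariety $X$ of~$G$ has $\ess(X)=0$ if and only if it
is a torsion subvariety.
\end{prop}
\begin{proof}
Torsion points are dense in a torsion subvariety, which gives one direction.
Suppose $\ess(X)=0$. As $X$ has countably many closed subsets, it contains a
small sequence $(x_n)$ all of whose subsequences are dense in~$X$. Let
$\xi+H$ be a torsion subvariety of least dimension containing~$X$. The
sequence $(x_n-\xi)$ is small in~$H$, by Lemma~\ref{lemm:small}. It is also
strict in~$H$. Otherwise $X-\xi$ would lie in a component of a proper
subgroup of~$H$, against minimality.

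Apply a) to~$H$, over a number field over which $H$, $X$ and~$\xi$ are
defined. The orbit measures are carried by the closed set $(X-\xi)(\C)$. This
set therefore contains the maximal compact subgroup of $H(\C)$, hence all the
torsion points of~$H$. So $X=\xi+H$.
\end{proof}

\begin{proof}[Proof of c)]
The Zariski closure of $\{x\in X(\bar k):\hat h(x)\leq\eps\}$ equals a fixed
set~$X_0$ for all $\eps$ in some interval $(0,\eps_0]$. The components
of~$X_0$ are torsion subvarieties, by Proposition~\ref{prop:ess}. Every
torsion subvariety of~$X$ lies in~$X_0$, since its torsion points are dense
in it. So the maximal torsion subvarieties of~$X$ are the finitely many
components of~$X_0$, and $\hat h>\eps_0$ on $X\setminus X_0$.
\end{proof}

For b) we quote the following case of Zhang's theorem on successive minima.

\begin{theo}[{\cite[Th.~1.10]{Zh95b}}]\label{theo:zhang}
Let $V$ be a geometrically irreducible projective variety of dimension~$n$
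over a number field. Let $\NN$ be an ample line bundle on~$V$ with a
semipositive adelic metric, for which all algebraic points have nonnegative
height. Then the height
$h_\NN(V)=\widehat c_1(\NN)^{n+1}/((n+1)\deg_\NN V)$, normalized like that of
points, satisfies
\[ \frac{\ess(V)}{n+1}\leq h_\NN(V)\leq\ess(V). \]
\end{theo}

\begin{proof}[Proof of b)]
By~\ref{ss:height}, this theorem applies to $\LL\otimes\pi^*\MM$ on the
closure~$V$ of~$X$ in~$\overline G$. We have $\ess(V)=\ess(X)\geq0$. So
$\hat h(X)\geq0$, with equality if and only if $\ess(X)=0$.
Proposition~\ref{prop:ess} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} M.~Baker, \emph{A lower bound for average values of dynamical
Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem{BBW} R.~Berman, S.~Boucksom and D.~Witt Nystr\"om, \emph{Fekete
points and convergence towards equilibrium measures on complex manifolds},
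Acta Math. \textbf{207} (2011), 1--27.

\bibitem{Bi} Y.~Bilu, \emph{Limit distribution of small points on algebraic
tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine
Geometry}, Cambridge Univ. Press, 2006.

\bibitem{CL} A.~Chambert-Loir, \emph{Points de petite hauteur sur les
vari\'et\'es semi-ab\'eliennes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33}
(2000), 789--821; arXiv:math/9907049.

\bibitem{DP} S.~David and P.~Philippon, \emph{Sous-vari\'et\'es de torsion
des vari\'et\'es semi-ab\'eliennes}, C. R. Acad. Sci. Paris S\'er.~I
\textbf{331} (2000), 587--592.

\bibitem{Hu} N.~Hultberg, \emph{New gap principle for semiabelian varieties
using globally valued fields}, arXiv:2601.04972.

\bibitem{Ku} L.~K\"uhne, \emph{Points of small height on semiabelian
varieties}, J. Eur. Math. Soc. \textbf{24} (2022), 2077--2131.

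\bibitem{LO} N.~Lev and J.~Ortega-Cerd\`a, \emph{Equidistribution estimates
for Fekete points on complex manifolds}, J. Eur. Math. Soc. \textbf{18}
(2016), 425--464.

\bibitem{LLY} A.~Lin, F.~Lu and J.~W.~Yap, \emph{Uniform height gaps in
arbitrary characteristics}, arXiv:2610.11905.

\bibitem{Lo} N.~Looper, \emph{Arakelov--Green's functions for dynamical
systems on projective varieties}, arXiv:2404.06981.

\bibitem{LY} W.~Luo and J.~Yu, \emph{Geometric Bogomolov conjecture for
semiabelian varieties}, arXiv:2505.07193.

\bibitem{Mu} D.~Mumford, \emph{Tata Lectures on Theta~I}, Progr. Math.
\textbf{28}, Birkh\"auser, 1983.

\bibitem{Po} B.~Poonen, \emph{Mordell--Lang plus Bogomolov}, Invent. Math.
\textbf{137} (1999), 413--425.

\bibitem{SUZ} L.~Szpiro, E.~Ullmo and S.~Zhang, \emph{\'Equir\'epartition des
petits points}, Invent. Math. \textbf{127} (1997), 337--347.

\bibitem{Ul} E.~Ullmo, \emph{Positivit\'e et discr\'etion des points
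alg\'ebriques des courbes}, Ann. of Math. \textbf{147} (1998), 167--179.

\bibitem{XY} J.~Xie and X.~Yuan, \emph{Geometric Bogomolov conjecture in
arbitrary characteristics}, Invent. Math. \textbf{229} (2022), 607--637.

\bibitem{Yu} X.~Yuan, \emph{Big line bundles over arithmetic varieties},
Invent. Math. \textbf{173} (2008), 603--649.

\bibitem{Zh95a} S.~Zhang, \emph{Positive line bundles on arithmetic
varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\bibitem{Zh95b} S.~Zhang, \emph{Small points and adelic metrics},
J. Algebraic Geom. \textbf{4} (1995), 281--300.

\bibitem{Zh98} S.~Zhang, \emph{Equidistribution of small points on abelian
varieties}, Ann. of Math. \textbf{147} (1998), 159--165.

\end{thebibliography}

\end{document}
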